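\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Powers of Schr\"odinger operators with inverse-square potentials]
{A short proof of the weighted estimates for powers of Schr\"odinger operators
with inverse-square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\La=-\Delta+a|x|^{-2}$ on $\Rd$, $d\geq 3$. Bui, D'Ancona, Duong, Li and Ly
compared the fractional powers of $\La$ and of $-\Delta$ in weighted Lebesgue
spaces. We give a short proof of their theorem which uses no square functions,
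no singular integral theory and no $L^p$ Hardy inequality. Duhamel's formula and
one kernel estimate give both inequalities at once, for every admissible $a$.
For $a<0$ the proof also enlarges the range of one of the two inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operator
\[
\La=-\Delta+\frac{a}{|x|^2}\quad\text{on }\Rd,\qquad d\geq 3,\qquad
a\geq-\Big(\frac{d-2}{2}\Big)^2,
\]
realized in $L^2(\Rd)$ by Friedrichs extension from
$C_c^\infty(\Rd\setminus\{0\})$. It is self-adjoint and nonnegative, and its
behaviour at the origin is governed by the number
\[
\sigma:=\frac{d-2}{2}-\frac12\sqrt{(d-2)^2+4a}.
\]

In the study of dispersive equations involving $\La$, one needs to know when
$\La^{s/2}$ and $(-\Delta)^{s/2}$ define the same Sobolev norm. After the work of
Hassell and Lin \cite{HL} on Riesz transforms, this question was treated in $L^p$
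for $0<s<2$ by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ}, and in weighted
$L^p$ spaces by Bui, D'Ancona, Duong, Li and Ly \cite{BDDLL}, who applied their
result to smoothing estimates. Both papers rely on square functions, as do the
$L^p$ extensions to fractional Hardy operators in \cite{Me,BD,BM}. Miao, Su and
Zheng \cite{MSZ} found a different approach to the unweighted problem, valid for
more values of $s$, which is based on spherical harmonics, Fox $H$-functions and
Calder\'on--Zygmund theory.

Our purpose is to give a short proof of the following result, which contains
\cite[Theorem 1.1]{BDDLL}.

\begin{thm}\label{mainthm}
Let $d\geq3$, $a\geq-\big(\frac{d-2}{2}\big)^2$ and $0<s<2$. Reading $\frac d0$ as
$\infty$, put
\[
r_1=1\vee\frac{d}{d-\sigma},\qquad r_2=\frac{d}{(s+\sigma)\vee0},\qquad
p_1=1\vee\frac{d}{d+s-\sigma},\qquad p_2=\frac{d}{s\vee\sigma}.
\]
If $r_1<p<r_2$ and $w\in A_{p/r_1}\cap RH_{(r_2/p)'}$, then
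\begin{equation}\label{eq1-main}
\|(-\Delta)^{s/2}f\|_{L^p_w}\lesssim\|\La^{s/2}f\|_{L^p_w}.
\end{equation}
If $p_1<p<p_2$ and $w\in A_{p/p_1}\cap RH_{(p_2/p)'}$, then
\begin{equation}\label{eq2-main}
\|\La^{s/2}f\|_{L^p_w}\lesssim\|(-\Delta)^{s/2}f\|_{L^p_w}.
\end{equation}
In each inequality, $f$ may be any Schwartz function, or any element of the $L^2$
domain of the operator on the right-hand side.
\end{thm}

A Schwartz function need not lie in the $L^2$ domain of $\La^{s/2}$. For
$f\in L^2$ we therefore understand $\La^{s/2}f$ as the distribution
$g\mapsto\int f\,\La^{s/2}g$ on $\Rd\setminus\{0\}$, and likewise for
$\mathcal L_0=-\Delta$. This agrees with the spectral definition whenever the
latter applies; see also Remark \ref{rem-origin}.

\begin{rem}
In \cite{BDDLL}, inequality \eqref{eq2-main} is stated with $r_1$ in place of
$p_1$. Since $p_1\leq r_1$, we have $A_{p/r_1}\subset A_{p/p_1}$, so that statement
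follows from the one above. For $a<0$ we have $p_1<r_1$, and the range is strictly
larger. When $w=1$, this larger range is due to Miao, Su and Zheng \cite{MSZ}.
\end{rem}

The proof in \cite{BDDLL} has three main parts: a weighted Hardy inequality for
$\La$, two-sided weighted bounds for a square function, and an estimate for a
difference of square functions which is proved separately for $a\geq0$ and $a<0$.
These rest in turn on heat kernel bounds in complex time, off-diagonal estimates,
and two boundedness criteria for operators beyond Calder\'on--Zygmund theory. None
of this is needed here. Apart from classical facts about weights, we quote only the
upper bound for the heat kernel of $\La$ (Theorem \ref{thm-heat}), which is also the
starting point of \cite{KMVZZ} and \cite{BDDLL}.

The idea is to estimate the quotient of the two powers directly. Let $S,T$ be the
operators $-\Delta,\La$ in either order, and let $\theta=s/2$. Formally,
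\begin{equation}\label{eq-formal}
S^\theta T^{-\theta}=I+\frac{\sin\pi\theta}{\pi}\int_0^\infty\!\!\int_0^\infty
\Big(\frac vu\Big)^{\theta}e^{-uS}(S-T)e^{-vT}\,\frac{du\,dv}{u+v}.
\end{equation}
Since $S-T=\pm a|x|^{-2}$, the last term has a kernel of one sign, and no
cancellation is involved. We prove only the inequality which corresponds to
\eqref{eq-formal}. Scaling then reduces matters to $u+v=1$, where one of the two
heat kernels is at unit scale. The outcome is that, for suitable $p_0$ and $q_0$,
\begin{equation}\label{eq-key}
\big|\langle S^\theta f-T^\theta f,g\rangle\big|\lesssim
\int_{\Rd}\M_{p_0}(T^\theta f)\,\M_{q_0'}g\,dx,
\end{equation}
and Theorem \ref{mainthm} follows from Muckenhoupt's theorem on the maximal
function.

The argument draws on the following earlier ideas.
\begin{enumerate}[{\rm (i)}]
\item The closest work is that of Dziuba\'nski and Zienkiewicz \cite{DZ}. For a class
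of nonnegative potentials and $\theta=1/2$, they used Duhamel's formula to write
$S^{\theta}T^{-\theta}-I$ as an operator with a kernel of one sign, and bounded it
on $L^1$ and between Hardy spaces; see also Dziuba\'nski \cite{Dz}. Formula
\eqref{eq-formal} is their decomposition for general $\theta$, with one time
integration carried out. What we add is the kernel bound of Proposition
\ref{prop-kernel} and the resulting estimate \eqref{eq-key}.
\item Frank, Merz and Siedentop \cite{FMS} avoided square functions for fractional
Hardy operators in $L^2$ by subtracting the semigroup formulas for the two powers.
Our proof begins in the same way. Theirs continues with Riesz kernel bounds, a Hardy
inequality and a reversed Hardy inequality, all of which \eqref{eq-formal} bypasses.
\item Deducing estimates for weights in $A_{p/p_0}\cap RH_{(q_0/p)'}$ from a bilinear
bound by $L^{p_0}$ and $L^{q_0'}$ averages is a familiar device; see \cite{BFP}, and
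\cite{AM} for these weight classes.
\end{enumerate}

Section 2 collects the facts on weights and maximal functions that we use. The
kernel bound is proved in Section 3. In Section 4 we establish \eqref{eq-key} and
deduce Theorem \ref{mainthm}.

The notation $X\lesssim Y$ means $X\leq CY$, where $C$ may depend on $d$, $a$, the
exponents and the weight. The maximum of $x$ and $y$ is $x\vee y$, and
$x_+=x\vee0$, $p'=p/(p-1)$. All our operators commute with complex conjugation, so
we take functions to be real-valued and write $\langle f,g\rangle=\int fg$.
Integrals without limits are over $\Rd$.

\section{Preliminaries}

\subsection{Muckenhoupt weights}
Let $w$ be a weight, that is, a locally integrable function which is positive
almost everywhere, and let $L^p_w=L^p(\Rd,w\,dx)$. For $1<q<\infty$ and
$1\leq\gamma<\infty$, the conditions $w\in A_q$ and $w\in RH_\gamma$ mean,
respectively, that
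\[
\Big(\fint_Bw\Big)\Big(\fint_Bw^{-1/(q-1)}\Big)^{q-1}\lesssim1
\qquad\text{and}\qquad
\Big(\fint_Bw^\gamma\Big)^{1/\gamma}\lesssim\fint_Bw
\]
uniformly over balls $B$, where $\fint_B$ is the average over $B$. Thus $RH_1$
imposes no restriction. The classes $A_q$ increase with $q$. By the classical
self-improvement properties, if $w\in A_q\cap RH_\gamma$, then
$w\in A_{q-\epsilon}\cap RH_{\gamma+\epsilon}$ for all small $\epsilon>0$; see
\cite[Chapter 7]{Du} and \cite{Ge}. We use them in the following standard form.

\begin{lem}\label{lem-weights}
Let $1\leq r<p<R\leq\infty$ and $w\in A_{p/r}\cap RH_{(R/p)'}$. Then there are
exponents $r<p_0<p<q_0<R$ such that $w\in A_{p/p_0}$ and
$w^{1-p'}\in A_{p'/q_0'}$.
\end{lem}

\begin{proof}
By self-improvement, we can choose $r<p_0<p<q_0<R$ with
$w\in A_{p/p_0}\cap RH_\gamma$, where $\gamma=(q_0/p)'$. Since
$p'/q_0'-1=(p'-1)/\gamma$, the second assertion follows from
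\[
\Big(\fint_Bw^{1-p'}\Big)\Big(\fint_Bw^\gamma\Big)^{(p'-1)/\gamma}
\lesssim\Big(\fint_Bw^{1-p'}\Big)\Big(\fint_Bw\Big)^{p'-1}\lesssim1,
\]
where the last step uses $w\in A_p$.
\end{proof}

\subsection{Hardy--Littlewood maximal functions}
For $1\leq q<\infty$, set
$\M_qh(x)=\sup_{B\ni x}\big(\fint_B|h|^q\big)^{1/q}$. Muckenhoupt's theorem
\cite{Mu}, applied to $|h|^q$, states that
\begin{equation}\label{eq-Muck}
\|\M_qh\|_{L^p_w}\lesssim\|h\|_{L^p_w}\qquad
\text{if } q<p<\infty \text{ and } w\in A_{p/q}.
\end{equation}
Singularities at the origin will be measured by the functions
\[
\rho_r(x)=1+\frac{r}{|x|}\quad(r>0),\qquad\rho=\rho_1.
\]

\begin{lem}\label{lem-elem}
The following estimates hold uniformly in $x\in\Rd$ and $r>0$:
\begin{align}
r^{-d}\int e^{-|x-z|/r}\rho_r(z)^\lambda\,dz&\lesssim1
&&\text{if }\lambda<d,\label{eq-elem1}\\
\int e^{-|x-z|}\rho(z)^\lambda|h(z)|\,dz&\lesssim\M_qh(x)
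&&\text{if }1<q<\infty\text{ and }\lambda<d/q'.\label{eq-elem2}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq-elem1} we may take $r=1$ by scaling. The function $\rho^\lambda$ is
integrable on the unit ball and bounded outside it, which gives the claim. For
\eqref{eq-elem2}, apply H\"older's inequality with respect to $e^{-|x-z|}dz$, and
then use \eqref{eq-elem1} together with
\[
\int e^{-|x-z|}|h(z)|^q\,dz=\int_0^\infty e^{-R}\int_{B(x,R)}|h|^q\,dz\,dR
\lesssim\M_qh(x)^q.\qedhere
\]
\end{proof}

\section{Kernel estimates}

The following bound is due to Liskevich and Sobol and to Milman and Semenov. It is
also recorded in \cite[Theorem 2.1]{KMVZZ}.

\begin{thm}[\cite{LS,MS}]\label{thm-heat}
For $d\geq3$ and $a\geq-\big(\frac{d-2}{2}\big)^2$, there are $C,c>0$ for which the
kernel $p_t$ of $e^{-t\La}$ obeys
\begin{equation}\label{eq-heat}
0\leq p_t(x,y)\leq C\rho_{\sqrt t}(x)^\sigma\rho_{\sqrt t}(y)^\sigma\,
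t^{-d/2}e^{-\frac{|x-y|^2}{ct}},\qquad t>0,\quad x,y\neq0.
\end{equation}
\end{thm}

Since $\sigma\leq(d-2)/2$ and $d\geq3$, we have $2\sigma<d$ and $\sigma_++2<d$. The
first of these inequalities, Cauchy--Schwarz and \eqref{eq-elem1} give
\begin{equation}\label{eq-L2}
|e^{-t\La}\eta(x)|\lesssim t^{-d/4}\rho_{\sqrt t}(x)^\sigma\|\eta\|_{L^2}.
\end{equation}
The right-hand side tends to $0$ as $t\to\infty$, so $\La$ is injective.

For the rest of the paper, $\theta=s/2\in(0,1)$ and
\[
(S,T,\alpha,\beta)=(-\Delta,\La,0,\sigma)\qquad\text{or}\qquad
(S,T,\alpha,\beta)=(\La,-\Delta,\sigma,0).
\]
In both cases the heat kernels $p^S_t$ and $p^T_t$ are symmetric, they satisfy
\eqref{eq-heat} with $\alpha$ and $\beta$ respectively in place of $\sigma$, and
\begin{equation}\label{eq-ab}
\alpha+\beta+2<d.
\end{equation}
The part of \eqref{eq-formal} on the line $u+v=t$ leads to the kernel
\[
K_t(x,y)=\int_0^t\Big(\frac{t-u}{u}\Big)^\theta
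\int p^S_u(x,z)\,|z|^{-2}\,p^T_{t-u}(z,y)\,dz\,du.
\]
As $S$ and $T$ are homogeneous of degree $-2$ under dilations,
\begin{equation}\label{eq-scaling}
K_t(x,y)=t^{-d/2}K_1\big(x/\sqrt t,\,y/\sqrt t\big).
\end{equation}

\begin{prop}\label{prop-kernel}
If $\mu>\alpha\vee(\beta+s)$ and $\nu>\beta\vee(\alpha-s)$, then
\[
K_1(x,y)\lesssim\rho(x)^\mu\rho(y)^\nu\,\frac{e^{-|x-y|}}{(1+|x|)^2},
\qquad x,y\neq0.
\]
\end{prop}

The proof needs one lemma, which describes how the heat flow smooths a power
singularity.

\begin{lem}\label{lem-smooth}
Let $p_u$ satisfy \eqref{eq-heat} with a real exponent $\delta$ in place of
$\sigma$. If $\kappa+\delta<d$ and $\mu\geq\delta$, then
\[
\int e^{3|x-z|}p_u(x,z)\rho(z)^\kappa\,dz\lesssim
u^{-(\kappa-\mu)_+/2}\rho(x)^\mu,\qquad0<u\leq1,\quad x\neq0.
\]
\end{lem}

\begin{proof}
Put $r=\sqrt u$ and factor $\rho=m\rho_r$, where $m(z)=\frac{|z|+1}{|z|+r}$. Then
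$1\leq m\leq1/r$ and $|\nabla\log m|\leq1/r$, so that
$m(z)^\kappa\leq m(x)^\kappa e^{|\kappa||x-z|/r}$. The Gaussian in \eqref{eq-heat}
is $\lesssim e^{-(4+|\kappa|)|x-z|/r}$. By \eqref{eq-elem1}, the integral is
therefore at most a constant times
\[
\rho_r(x)^\delta m(x)^\kappa\,r^{-d}\int e^{-|x-z|/r}\rho_r(z)^{\kappa+\delta}\,dz
\lesssim\rho_r(x)^\mu m(x)^\kappa=\rho(x)^\mu m(x)^{\kappa-\mu}.
\]
Finally, $m^{\kappa-\mu}\leq r^{-(\kappa-\mu)_+}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-kernel}]
From $|z|^{-1}=\rho(z)/(1+|z|)$ and $1+|x|\leq(1+|z|)e^{|x-z|}$ we get
\[
(1+|x|)^2e^{|x-y|}|z|^{-2}\leq e^{3|x-z|}\rho(z)^2e^{3|z-y|}.
\]
Writing $v=1-u$, it is thus enough to prove that
$\int_0^1(v/u)^\theta J_u\,du\lesssim\rho(x)^\mu\rho(y)^\nu$, where
\[
J_u=\int e^{3|x-z|}p^S_u(x,z)\,\rho(z)^2\,e^{3|z-y|}p^T_v(z,y)\,dz.
\]
If $u\leq1/2$, then $1/2\leq v\leq1$, and \eqref{eq-heat} gives
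$e^{3|z-y|}p^T_v(z,y)\lesssim\rho(z)^\beta\rho(y)^\nu$. By \eqref{eq-ab}, Lemma
\ref{lem-smooth} applies to $p^S_u$ with $\kappa=2+\beta$, and yields
\[
J_u\lesssim u^{-(2+\beta-\mu)_+/2}\rho(x)^\mu\rho(y)^\nu.
\]
If $v\leq1/2$, the same argument with the two kernels interchanged yields
\[
J_u\lesssim v^{-(2+\alpha-\nu)_+/2}\rho(x)^\mu\rho(y)^\nu.
\]
It remains to note that
\[
\int_0^{1/2}u^{-[s+(2+\beta-\mu)_+]/2}\,du
+\int_0^{1/2}v^{[s-(2+\alpha-\nu)_+]/2}\,dv<\infty,
\]
because $0<s<2$, $\mu>\beta+s$ and $\nu>\alpha-s$.
\end{proof}

\section{Riesz transforms and reverse Riesz transforms}

For measurable functions $g$ and $h$, define
\[
\Lambda(g,h)=\int_0^\infty\!\!\iint K_t(x,y)\,|g(x)|\,|h(y)|\,dx\,dy\,\frac{dt}{t}
\in[0,\infty].
\]
We prove \eqref{eq-key} by showing that, up to constants, $\Lambda(g,T^\theta f)$
lies between its two sides.

\subsection{Domination by maximal functions}

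\begin{thm}\label{thm-max}
Suppose that $p_0,q_0\in(1,\infty)$ satisfy
\begin{equation}\label{eq-exponents}
\frac{d}{q_0}>\alpha\vee(\beta+s),\qquad\frac{d}{p_0'}>\beta\vee(\alpha-s).
\end{equation}
Then $\Lambda(g,h)\lesssim\int\M_{q_0'}g\,\M_{p_0}h\,dx$.
\end{thm}

\begin{proof}
Choose $\mu<d/q_0$ and $\nu<d/p_0'$ as in Proposition \ref{prop-kernel}, and let
$\Psi(\xi)=|\xi|(1+|\xi|)^{-3}$. We have
\[
\frac{e^{-|x-y|}}{(1+|x|)^2}\lesssim\int\Psi(\xi)\,e^{-|x-\xi|}e^{-|y-\xi|}\,d\xi.
\]
Indeed, the set $B(x,1)\setminus B(0,1/2)$ has measure $\gtrsim1$, and on it
$\Psi(\xi)\gtrsim(1+|x|)^{-2}$ and $|x-\xi|+|y-\xi|\leq|x-y|+2$. This separates the
variables $x$ and $y$. By Proposition \ref{prop-kernel} and two applications of
\eqref{eq-elem2}, the estimate
\[
\iint K_t(x,y)\,|g(x)|\,|h(y)|\,dx\,dy\lesssim
\int\Psi\big(\xi/\sqrt t\big)\,\M_{q_0'}g(\xi)\,\M_{p_0}h(\xi)\,d\xi
\]
holds for $t=1$. It then holds for all $t>0$ with the same constant, by
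\eqref{eq-scaling} and because maximal functions commute with dilations. Now
integrate in $t$, using
\[
\int_0^\infty\Psi\big(\xi/\sqrt t\big)\,\frac{dt}{t}
=2\int_0^\infty\frac{dr}{(1+r)^3}=1\qquad(\xi\neq0).\qedhere
\]
\end{proof}

\subsection{The difference of the fractional powers}

\begin{thm}\label{thm-diff}
Let $f$ belong to the $L^2$ domain of $T^\theta$ or be a Schwartz function. Then
for every $g\in C_c^\infty(\Rd\setminus\{0\})$,
\[
\big|\langle S^\theta f-T^\theta f,g\rangle\big|\leq
\frac{|a|}{\Gamma(\theta)\Gamma(1-\theta)}\,\Lambda(g,T^\theta f).
\]
\end{thm}

We first prove two lemmas. The first shows that no boundary term appears at the
origin, even for the critical value of $a$. The second recovers $f$ from
$T^\theta f$.

\begin{lem}\label{lem-green}
Let $\phi\in\bigcap_kH^k(\Rd)$, and let $\psi=e^{-t\La}\eta$ with $t>0$ and
$\eta\in L^2$. Then
\[
\langle\phi,\La\psi\rangle=\langle-\Delta\phi,\psi\rangle
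+a\int|z|^{-2}\phi\,\psi\,dz.
\]
\end{lem}

\begin{proof}
The function $\phi$ and its derivatives are bounded, and $\psi=O(|z|^{-\sigma})$
near the origin by \eqref{eq-L2}. Since $\sigma+2<d$, the last integral converges
absolutely. Take a smooth $\chi$ with $\chi=0$ for $|z|\leq1/2$ and $\chi=1$ for
$|z|\geq1$, and put $\phi_\epsilon=\chi(\cdot/\epsilon)\phi$. This is an $H^2$
function vanishing near the origin, so it lies in the domain of $\La$. Moreover,
$\La\phi_\epsilon$ equals $-\Delta\phi+a|z|^{-2}\phi$ for $|z|>\epsilon$ and is
$O(\epsilon^{-2})$ for $|z|\leq\epsilon$. In the identity
$\langle\phi_\epsilon,\La\psi\rangle=\langle\La\phi_\epsilon,\psi\rangle$, the ball
$|z|\leq\epsilon$ therefore contributes $O(\epsilon^{d-2-\sigma})$ to the right-hand
side. Let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem-invert}
Let $f$ be as in Theorem \ref{thm-diff}. Then $h=T^\theta f$ is a locally integrable
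function on $\Rd\setminus\{0\}$, and for every $\tau>0$,
\[
|e^{-\tau T}f|\leq\frac1{\Gamma(\theta)}\int_\tau^\infty
(v-\tau)^{\theta-1}e^{-vT}|h|\,dv\qquad\text{a.e.}
\]
Here the semigroup acts on $|h|$ through its kernel.
\end{lem}

\begin{proof}
Since $T$ is injective, the spectral theorem gives
\[
e^{-\tau T}f=\lim_{R\to\infty}\frac1{\Gamma(\theta)}\int_\tau^R
(v-\tau)^{\theta-1}T^\theta e^{-vT}f\,dv
\]
in $L^2$, and hence almost everywhere along a sequence of values of $R$. So we need
only check that $h$ is locally integrable and that $T^\theta e^{-vT}f=e^{-vT}h$.
Both are clear if $f$ lies in the domain of $T^\theta$.

The only other possibility is that $T=\La$ and $f$ is a Schwartz function. Put
$F=-\Delta f+a|x|^{-2}f$. With a constant depending on $f$,
\begin{equation}\label{eq-F}
e^{-tT}|F|\lesssim(1+t)^{-1}\rho^{2\vee\sigma}.
\end{equation}
For $t\leq1$ this follows from $|F|\lesssim\rho^2$ and Lemma \ref{lem-smooth}. For
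$t\geq1$ it follows from $\rho^{\sigma_+}F\in L^1$ and
$p_t(x,y)\lesssim t^{\sigma_+-d/2}\rho(x)^{\sigma_+}\rho(y)^{\sigma_+}$, where
$\sigma_+-d/2\leq-1$. By \eqref{eq-F}, the integral
\[
\tilde h=\frac1{\Gamma(1-\theta)}\int_0^\infty t^{-\theta}e^{-tT}F\,dt
\]
converges absolutely and is locally bounded on $\Rd\setminus\{0\}$. Again by
\eqref{eq-F}, we may pair it with $g\in C_c^\infty(\Rd\setminus\{0\})$, or apply
$e^{-vT}$ to it, under the integral sign. Lemma \ref{lem-green} says that
$e^{-tT}F=Te^{-tT}f$. Since
$\int_0^\infty t^{-\theta}\lambda e^{-t\lambda}\,dt=\Gamma(1-\theta)\lambda^\theta$,
we obtain $\langle\tilde h,g\rangle=\langle f,T^\theta g\rangle$, that is
$\tilde h=h$, and $e^{-vT}\tilde h=T^\theta e^{-vT}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diff}]
The function $g$ lies in the domains of $S$ and $T$. The formula
$\lambda^\theta=\frac{\theta}{\Gamma(1-\theta)}
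\int_0^\infty(1-e^{-t\lambda})t^{-1-\theta}\,dt$ therefore gives
\begin{equation}\label{eq-Bochner}
\langle S^\theta f-T^\theta f,g\rangle=\frac{\theta}{\Gamma(1-\theta)}
\int_0^\infty\langle e^{-tT}f-e^{-tS}f,g\rangle\,\frac{dt}{t^{1+\theta}}.
\end{equation}
The pairing in the integrand is $\Phi(0)-\Phi(t)$, where
$\Phi(u)=\langle e^{-(t-u)T}f,e^{-uS}g\rangle$ is continuous on $[0,t]$ and smooth on
$(0,t)$. For $0<u<t$, one of the two entries of $\Phi(u)$ has been evolved by the
free heat flow, and so belongs to $\bigcap_kH^k$. The other has been evolved by the
heat flow of $\La$. Hence Lemma \ref{lem-green} yields Duhamel's formula in the form
\[
\Phi'(u)=\pm a\int|z|^{-2}\,(e^{-uS}g)\,(e^{-(t-u)T}f)\,dz.
\]
We use $|\Phi(0)-\Phi(t)|\leq\int_0^t|\Phi'(u)|\,du$ in \eqref{eq-Bochner} and
substitute $t=u+\tau$. This gives
\[
\big|\langle S^\theta f-T^\theta f,g\rangle\big|\leq
\frac{|a|\,\theta}{\Gamma(1-\theta)}\int_0^\infty\!\!\int_0^\infty\!\!\int
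\frac{(e^{-uS}|g|)\,|e^{-\tau T}f|}{|z|^2}\,dz\,
\frac{d\tau\,du}{(u+\tau)^{1+\theta}}.
\]
Now insert Lemma \ref{lem-invert}. All terms are nonnegative, so we may integrate
first in $\tau$, and
\[
\int_0^v\frac{\theta\,(v-\tau)^{\theta-1}}{(u+\tau)^{1+\theta}}\,d\tau
=\Big[-\frac1{u+v}\Big(\frac{v-\tau}{u+\tau}\Big)^\theta\Big]_{\tau=0}^{\tau=v}
=\frac{(v/u)^\theta}{u+v}.
\]
With $h=T^\theta f$, the resulting bound is
$\frac{|a|}{\Gamma(\theta)\Gamma(1-\theta)}$ times
\[
\int_0^\infty\!\!\int_0^\infty\Big(\frac vu\Big)^\theta\int
\frac{(e^{-uS}|g|)\,(e^{-vT}|h|)}{|z|^2}\,dz\,\frac{du\,dv}{u+v}.
\]
The substitution $v=t-u$ shows that this integral is $\Lambda(g,h)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For \eqref{eq1-main} we take $(S,T)=(-\Delta,\La)$, so that
$(\alpha,\beta)=(0,\sigma)$. For $p_0,q_0\in(1,\infty)$, condition
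\eqref{eq-exponents} then says exactly that $q_0<r_2$ and $p_0>r_1$. For
\eqref{eq2-main} we take $(S,T)=(\La,-\Delta)$, so that $(\alpha,\beta)=(\sigma,0)$,
and \eqref{eq-exponents} says that $q_0<p_2$ and $p_0>p_1$.

In either case, Lemma \ref{lem-weights} provides $1<p_0<p<q_0<\infty$ which satisfy
\eqref{eq-exponents} and for which $w\in A_{p/p_0}$ and
$\tilde w:=w^{1-p'}\in A_{p'/q_0'}$. We may assume that $T^\theta f\in L^p_w$. Let
$g\in C_c^\infty(\Rd\setminus\{0\})$. Theorems \ref{thm-diff} and \ref{thm-max} give
\eqref{eq-key}. By H\"older's inequality and \eqref{eq-Muck},
\[
\big|\langle S^\theta f-T^\theta f,g\rangle\big|
\lesssim\|\M_{p_0}(T^\theta f)\|_{L^p_w}\|\M_{q_0'}g\|_{L^{p'}_{\tilde w}}
\lesssim\|T^\theta f\|_{L^p_w}\|g\|_{L^{p'}_{\tilde w}}.
\]
Such functions $g$ are dense in $L^{p'}_{\tilde w}$, whose dual is $L^p_w$. Hence
$S^\theta f-T^\theta f$ is a function in $L^p_w$ of norm
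$\lesssim\|T^\theta f\|_{L^p_w}$. The triangle inequality gives
$\|S^\theta f\|_{L^p_w}\lesssim\|T^\theta f\|_{L^p_w}$, as required.
\end{proof}

\begin{rem}\label{rem-origin}
Inequality \eqref{eq1-main} also holds when $(-\Delta)^{s/2}f$ is regarded as a
distribution on the whole of $\Rd$. If $f$ is a Schwartz function, that distribution
is a smooth function and nothing changes. If $f$ lies in the domain of $\La^{s/2}$,
apply the formula for $T^\theta$ to $f$ instead of $g$. Then \eqref{eq-Bochner}
holds, as an improper integral, for every $g\in C_c^\infty(\Rd)$, and the rest of the
proof does not use the support of $g$.
\end{rem}

\end{document}
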